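\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assump}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathbf e}
\newcommand{\dd}{\mathbf d}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\title{\bf Latent Factor Models with Unknown Links:\\ Identification, Optimal Recovery and\\ Root-$N$ Inference on Covariate Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference in generalized latent factor models presupposes a known link between each outcome and its unobserved linear predictor. We show that this knowledge is unnecessary. In the model studied here, each of $J$ outcomes has its own unknown increasing link at each time point, the outcome distributions are unspecified, and serial dependence is arbitrary. We give a condition on the loadings under which the factors are stably determined up to an affine map; with continuous covariates, the condition cannot be dropped. For $N$ individuals and links of smoothness $s\ge2$, a polynomial-time estimator recovers the means at the minimax rate $J^{-1}+N^{-2s/(2s+1)}$, up to a logarithm, for any fixed number of factors. If $J$ exceeds $N^{s/(2s-1)}$ by a small power of $N$, standardized covariate effects are estimated at the root-$N$ rate, with the influence function that would apply if the factors were observed. The number of factors is also selected consistently.
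\end{abstract}

\section{Introduction}

Many studies now follow hundreds of outcomes per individual over several occasions. Purchase histories, symptom diaries, test batteries and health records are of this kind, and they mix binary, ordinal, count and continuous measurements. Generalized latent factor models describe such data by passing a low-dimensional linear predictor through a link function. Lee, Chen and Sit (2024) added covariates and repeated measurements to this model. They proved a central limit theorem for the covariate effects when the numbers of individuals and outcomes are comparable, the exponential family is correctly specified, and all measurements are conditionally independent.

The link is a consequential part of that specification. It fixes the scale on which the factors act linearly, and it is hard to check because its argument is unobserved. We ask whether the factors and covariate effects can be learned without it. There are three obstacles. A nonlinear change of the factors might be offset by changes in the links. No known transformation turns the mean matrix into a low-rank matrix, so the usual spectral and convex methods lose their justification. Finally, inference must account for errors in $N$ latent vectors and $J$ unknown functions at once.

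We overcome all three. The key is a rigidity inequality: a model that nearly reproduces the means must have nearly the true factors, up to an affine map, and the two errors are proportional. This inequality makes a Gauss--Newton iteration contract. Its dual form supplies weights that remove the effect of the estimated factors and links from a covariate effect.

The theory for known links is well developed. It covers joint likelihood estimation (Chen, Li and Zhang, 2020; Wang, 2022), covariate effects (Ouyang et al., 2024, 2026), marginal likelihood (Cui and Xu, 2026a), unknown latent distributions (Cui and Xu, 2026b), and inference for the output of gradient descent (Huang and Gu, 2026). Estimating equations (Liang and Zeger, 1986) tolerate unknown serial dependence, but do not adjust for latent factors inside a nonlinear mean.

Less is known when the links are unknown. Douglas (1997, 2001) and He (2024) treat a single factor, which they transform to a uniform scale. As Cui and Xu (2026b) observe, this device does not extend to several factors. Factor analysis under monotone distortion goes back to Kruskal and Shepard (1974). That several dimensions can force an interval scale is the insight of conjoint measurement (Luce and Tukey, 1964). Yang et al.\ (2020) and Lyu and Fu (2022) give sufficient conditions for identifying noiseless mixtures under unknown coordinatewise distortions, and these are the closest precedents for our first theorem. For noisy data with one common link, Ganti, Balzano and Willett (2015) obtain a mean squared error of order at best $\min(N,J)^{-1/2}$, under spectral restrictions. Methods for general smooth factor models (Xu, 2018; Feng, 2023) have rates that worsen with the number of factors, and they do not recover the linear scale.

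Our contribution has three parts. First, we give a sharp loading condition for identification with unknown links, together with a stability bound. Second, we attain the minimax rate for the means, up to a logarithm, in polynomial time. Third, we obtain root-$N$ confidence intervals for covariate effects, at no first-order cost for not observing the factors. To our knowledge, neither of the last two was available for multidimensional factor models with unknown links.

Section~\ref{sec:method} describes the model and the procedure, Section~\ref{sec:theory} states the results, and Section~\ref{sec:disc} discusses their limits. The appendices give the initial values and all proofs.

\section{Proposed Method}\label{sec:method}

\subsection{Setting and Proposed Model}

Individuals $i=1,\dots,N$ are independent and identically distributed, and are followed over a fixed number $T$ of time points. Individual $i$ has covariates $x_i\in\R^p$, whose first entry is $1$, and latent factors $\theta_i\in\R^K$. Put $z_i=(x_i^\top,\theta_i^\top)^\top$. The outcomes are labelled $j=0,\dots,J$, and $y_{ijt}$ is observed when $r_{it}=1$. The model is
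\begin{equation}\label{eq:model}
y_{ijt}=g_{jt}(\eta_{ij})+\epsilon_{ijt},\qquad
\eta_{ij}=b_j^\top z_i=\beta_j^\top x_i+a_j^\top\theta_i,\qquad
\E(\epsilon_{ijt}\mid z_i,r_i)=0,
\end{equation}
where $b_j=(\beta_j^\top,a_j^\top)^\top$ and each $g_{jt}$ is an unknown increasing function. The mean model of Lee et al.\ (2024) is the case in which $g_{jt}$ is a known function shifted by an unknown intercept. Missingness may depend on both the covariates and the factors.

Outcome $0$ is the \emph{target} of inference; any outcome may be given this role. The others are \emph{reference} outcomes. We assume that everyone is seen at baseline, so $r_{i1}=1$. Only the baseline values of the reference outcomes are needed, and we write $y_{ij}$, $g_j$ and $\epsilon_{ij}$ for the baseline quantities.

Let $\ee$ be the first coordinate vector. The means are unchanged by
\begin{equation}\label{eq:gauge}
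z\mapsto Hz,\quad H=\begin{pmatrix}I_p&0\\H_1&H_2\end{pmatrix},\qquad
b_j\mapsto\lambda_jH^{-\top}b_j+\alpha_j\ee,\qquad
g_{jt}\mapsto g_{jt}\Big(\frac{\cdot-\alpha_j}{\lambda_j}\Big),
\end{equation}
for any invertible $H_2$ and any $\lambda_j>0$. We call such an $H$ \emph{admissible}, and we call the resulting parameters a \emph{version} of the truth. A version is \emph{bounded} if $\|H^{\pm1}\|$, $\lambda_j^{\pm1}$ and $|\alpha_j|$ are at most a constant.

Fix a covariate $l\ge2$. For $\eta\in\R^N$, regress $\eta_i$ on $x_i$ by least squares, and let $\cT(\eta)$ be the $l$th coefficient divided by the root mean squared residual. The parameter of interest is
\[
\tau=\cT(\eta_{10},\dots,\eta_{N0}),
\]
which is the same in every version. Under the constraint $\sum_i\theta_ix_i^\top=0$ of Lee et al.\ (2024) and the scaling $N^{-1}\sum_i\theta_i\theta_i^\top=I_K$, it equals $\beta_{0l}/\|a_0\|$. It is thus their covariate effect, measured in standard deviations of the latent contribution.

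\subsection{Estimation}\label{sec:est}

A \emph{column} $c$ is either a reference outcome $j$, with weight $\omega_c=1/J$, or a pair $(0,t)$, with weight $\omega_c=1$. Its true means are $\mu_{ic}=g_c(\eta_{ic})$. For arrays $U,U'$, vectors $u_i$ and vectors $v_c$, write
\[
\langle U,U'\rangle=\frac1N\sum_{i,c}\omega_cU_{ic}U'_{ic},\quad
\|U\|_{NJ}^2=\langle U,U\rangle,\quad
\|u\|_N^2=\frac1N\sum_i\|u_i\|^2,\quad
\|v\|_J^2=\sum_c\omega_c\|v_c\|^2 .
\]
The sums run over the columns under consideration.

For a parameter $\tilde\Xi=(\tilde\theta_i,\tilde b_c,\tilde g_c)$, put $\tilde z_i=(x_i^\top,\tilde\theta_i^\top)^\top$, $\tilde\eta_{ic}=\tilde b_c^\top\tilde z_i$ and $\mu(\tilde\Xi)_{ic}=\tilde g_c(\tilde\eta_{ic})$. The derivative of this map in a direction $\dd=(u_i,v_c,f_c)$ is
\[
(\cL_{\tilde\Xi}\dd)_{ic}=\tilde g_c'(\tilde\eta_{ic})(\tilde a_c^\top u_i+v_c^\top\tilde z_i)+f_c(\tilde\eta_{ic}).
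\]
The $T$ target columns share one $\tilde b_0$ and one $v_0$.

Fix an integer $s\ge2$. Let $\cG(M)$ be the functions on $\R$ with $|g(0)|\le M$, $1/M\le g'\le M$, and weak derivatives of orders $2,\dots,s$ bounded by $M$. Fix a bounded interval containing every index that can occur. Let $\cG_L(M)$ be the splines of degree $s$ with knots in $\mathbb Z/L$ that obey these bounds on that interval, continued linearly outside it. Let $\mathcal P_L(M)$ be the parameters of the reference outcomes with $\|\tilde\theta_i\|\le M$, $\|\tilde b_j\|\le M$ and $\tilde g_j\in\cG_L(M)$. Put
\[
\rho^2=\frac{\log N}{J}+\Big(\frac{\log N}{N}\Big)^{2s/(2s+1)},\qquad
\bar\rho=\rho\log N,\qquad m=\lceil(\log N)^{1/3}\rceil ,
\]
and take $L\asymp(N/\log N)^{1/(2s+1)}$ to be a multiple of $m$. The tuning constants are $M_1<M_2<M_3$ and $h_0$.

Assign each reference cell $(i,j)$ independently and uniformly to one of three folds $\Omega_1,\Omega_2,\Omega_3$. Independently, include each individual in a set $\mathcal I$ with probability $1/\log N$. Appendix~\ref{app:init} computes initial values $\Xi^0\in\mathcal P_L(M_2)$ from the first two folds. Let $\mathcal C$ be the convex set of $\tilde\Xi\in\mathcal P_L(M_3)$ such that, for all $i$ and $j$,
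\begin{gather}
\|\tilde\theta_i-\theta_i^0\|\le h_0,\qquad\|\tilde b_j-b_j^0\|\le h_0,\qquad|(\tilde g_j-g_j^0)'(\eta_{ij}^0)|\le h_0,\label{eq:local}\\
\sum_i(\tilde\theta_i-\theta_i^0)z_i^{0\top}=0,\qquad \tilde b_j-b_j^0\perp\ee,\qquad\tilde b_j-b_j^0\perp b_j^0.\label{eq:linear}
\end{gather}
The constraints \eqref{eq:linear} remove the indeterminacy \eqref{eq:gauge}. Run $\lceil\log N\rceil$ steps of
\begin{equation}\label{eq:GN}
\Xi^{k+1}\in\mathop{\rm argmin}_{\tilde\Xi\in\mathcal C}\sum_{(i,j)\in\Omega_1}\big\{y-\mu(\Xi^k)-\cL_{\Xi^k}(\tilde\Xi-\Xi^k)\big\}_{ij}^2,
\end{equation}
and call the output $(\hat\theta_i,\hat b_j,\hat g_j)$.

For the target, let $(\hat b_0,\hat g_{01},\dots,\hat g_{0T})$ minimize
\[
\sum_{i\in\mathcal I}\sum_tr_{it}\{y_{i0t}-\tilde g_t(\tilde b^\top\hat z_i)\}^2
\]
over $\tilde g_t\in\cG_L(M_3)$ and over $\tilde b$ in a grid of mesh $1/N$ in the ball of radius $M_3$. Together these estimates form the \emph{pilot} $\hat\Xi$. Write $\hat\mu=\mu(\hat\Xi)$ and $\hat\cL=\cL_{\hat\Xi}$.

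\subsection{Inference on Covariate Effects}

We correct the pilot by a weighted sum of held-out residuals. The choice of weights follows the minimax linear principle of Donoho (1994) and Hirshberg and Wager (2021). An array $W$ is \emph{feasible} if it vanishes outside $\Omega_3$ and the observed target cells with $i\notin\mathcal I$.

Let $\dot\tau(\dd)$ be the derivative of $\cT$ at $(\hat\eta_{i0})_i$ in the direction $(\hat a_0^\top u_i+v_0^\top\hat z_i)_i$. Let $\cS$ be the set of directions such that each $f_c$ and its first two derivatives are bounded by $1$, and
\[
\|u\|_N\le\bar\rho,\qquad\|v\|_J\le\bar\rho,\qquad\|f(\hat\eta)\|_{NJ}\le\bar\rho,\qquad\|f'(\hat\eta)\|_{NJ}\le\bar\rho^{1-1/s}.
\]
Here $f(\hat\eta)$ is the array with entries $f_c(\hat\eta_{ic})$. Define the bias bound
\[
B(W)=\sup_{\dd\in\cS}\big|\langle W,\hat\cL\dd\rangle-\dot\tau(\dd)\big|+\bar\rho^{2-1/s}\|W\|_\infty .
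\]
Write $W_{i0}\in\R^T$ for the target weights of individual $i$. Let $\hat V_i$ be a $T\times T$ working covariance matrix computed without the held-out outcomes; the identity is allowed. Let $\hat W$ minimize
\begin{equation}\label{eq:weights}
\frac1N\sum_iW_{i0}^\top\hat V_iW_{i0}+N\,B(W)^2
\end{equation}
over feasible arrays, and set
\[
\hat\tau=\cT(\hat\eta_{10},\dots,\hat\eta_{N0})+\langle\hat W,y-\hat\mu\rangle,\qquad
\hat\sigma^2=\frac1N\sum_i\big\{\hat W_{i0}^\top(y_{i0}-\hat\mu_{i0})\big\}^2 .
\]

Every step is a search over a set of polynomial size or a convex program, and it suffices to solve each program to within $1/N$ in value. In $\cS$ one may restrict $f_c$ to quadratic splines with knot spacing $1/N$. This changes $B$ by at most a constant factor, which does not affect the proofs. The whole procedure therefore takes time polynomial in $N$ and $J$.

\section{Theoretical Results}\label{sec:theory}

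\subsection{Identifiability}

Split $z=(\xi^\top,\zeta^\top)^\top$. The block $\zeta\in\R^{\bar K}$ holds the factors and any covariates that we choose to treat as continuous. The block $\xi$ holds the constant and the remaining covariates, which may be discrete. Let $\bar a_j$ be the part of $b_j$ that multiplies $\zeta$, so that $a_j$ consists of its last $K$ entries. The dimensions $K$ and $p$, the constant $M\ge2$, and the joint law of $z$, $r$ and the target series do not depend on $N$ or $J$.

\begin{assump}\label{as:design}
We have $\|z\|\le M$, $\E zz^\top$ is nonsingular, and $P(r_t=1\mid z)\ge1/M$. There is a bounded connected open set $D$ with Lipschitz boundary such that, given $\xi$, the vector $\zeta$ has a density that lies in $[1/M,M]$ on $D$ and vanishes elsewhere.
\end{assump}

\begin{assump}\label{as:items}
For $j=0,\dots,J$, we have $\|b_j\|\le M$, $\|\bar a_j\|=1$ and $g_{jt}\in\cG(M)$. For each $\xi$ in its support, $D$ contains an open ball of radius $1/M$ whose centre satisfies $b_j^\top z=0$.
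\end{assump}

\begin{assump}\label{as:load}
The loadings satisfy
\[
\kappa_J:=\min_{\substack{v\in\R^K,\ w\in\R^{\bar K}\\ \|v\|=\|w\|=1}}\ \frac1J\sum_{j=1}^J(a_j^\top v)^2\,\big\|(I-\bar a_j\bar a_j^\top)w\big\|^2\ \ge\ \frac1M .
\]
\end{assump}

The links matter only on the range of the index, so Assumption~\ref{as:items} covers the logistic, probit and exponential functions, among others. The location and scale of an index are arbitrary. The condition $\|\bar a_j\|=1$ is therefore a normalization, and the ball condition says that the ranges of the index at different values of $\xi$ overlap. It is automatic when $\xi=1$.

Assumption~\ref{as:load} strengthens the usual requirement $\Sigma_A:=J^{-1}\sum_ja_ja_j^\top\succeq I/M$. Suppose that $\zeta=\theta$. Then $\kappa_J=0$ exactly when all loadings lie in the union of a hyperplane and a line. This happens when $K=1$, or when each outcome measures only one factor. For $K\ge2$, it does not happen if there are $K+1$ loadings of which every $K$ are linearly independent. A single factor is also allowed if a continuous covariate has different effects, relative to the factor, on different outcomes.

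\begin{theorem}\label{thm:id}
{\rm(a)} Let Assumptions~\ref{as:design}--\ref{as:load} hold, and fix $M'$. There are constants $c_0,C>0$, independent of $J$, with the following property. Let $\tilde z=(x^\top,\phi(z)^\top)^\top$ for a measurable $\R^K$-valued $\phi$ with $\|\phi\|\le M'$. Let $\|\tilde b_j\|\le M'$ and $1/M'\le\tilde g_j'\le M'$, and put
\[
\delta^2=\frac1J\sum_{j=1}^J\E\big\{\tilde g_j(\tilde b_j^\top\tilde z)-g_j(b_j^\top z)\big\}^2 .
\]
If $\delta\le c_0$, then some admissible $H$ with $\|H^{\pm1}\|\le C$ satisfies $\E\|\tilde z-Hz\|^2\le C\delta^2$.

{\rm(b)} Let Assumptions~\ref{as:design} and \ref{as:items} hold with $\xi=1$. If $\kappa_J=0$, then $\delta=0$ for a smooth $\phi$ that is not affine, and for links in some class $\cG(M')$.
\end{theorem}

Assumption~\ref{as:load} is the ellipticity condition for the differential operator
\[
u\mapsto\big\{(I-\bar a_j\bar a_j^\top)\nabla(a_j^\top u)\big\}_{j\le J}.
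\]
This operator annihilates the perturbations of the factors that the links can absorb. Part (a) is accordingly proved in the manner of Korn-type inequalities (Ne\v cas, 1966; Smith, 1970).

\subsection{Consistency and Asymptotic Normality}

\begin{assump}\label{as:err}
Given $(z_i,r_i)$, the $J+1$ series $(\epsilon_{ij1},\dots,\epsilon_{ijT})$ are independent, and $\E\{\exp(|\epsilon_{ijt}|/M)\mid z_i,r_i\}\le2$. As $N\to\infty$, $J/\log N\to\infty$ and $J\le N^M$.
\end{assump}

Dependence within a series is unrestricted. From now on, each of $M_1,M_2,M_3$ is sufficiently large given its predecessors, and $h_0$ is a sufficiently small constant given $M_3$.

\begin{theorem}\label{thm:rate}
Let Assumptions~\ref{as:design}--\ref{as:err} hold.

{\rm(a)} With probability tending to one, there is a bounded version $(\theta_i^*,b_j^*,g_{jt}^*)$ of the truth such that
\begin{gather*}
\frac1{NJ}\sum_{i=1}^N\sum_{j=1}^J(\hat\mu_{ij}-\mu_{ij})^2+\frac1N\sum_{i=1}^N\|\hat\theta_i-\theta_i^*\|^2+\frac1J\sum_{j=1}^J\|\hat b_j-b_j^*\|^2\le C\rho^2,\\
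\frac1N\sum_{i=1}^N\sum_{t=1}^T(\hat\mu_{i0t}-\mu_{i0t})^2+\|\hat b_0-b_0^*\|^2\le C\bar\rho^2 .
\end{gather*}

{\rm(b)} Fix the law of $(z,r)$ and the $b_j$, and let the errors be independent standard normal variables. There is $c_0>0$ such that, for large $N$, every estimator $\tilde\mu$ satisfies
\[
\sup_{g_{jt}\in\cG(M)}P\Big[\frac1{NJ}\sum_{i=1}^N\sum_{j=1}^J(\tilde\mu_{ij}-\mu_{ij})^2\ge c_0\big\{J^{-1}+N^{-2s/(2s+1)}\big\}\Big]\ge c_0 .
\]
\end{theorem}

The first term of the rate is the cost of estimating the factors when everything else is known. The second is the cost of estimating the links when the factors are known. Up to a logarithm, nothing further is lost when both are unknown, and neither exponent involves $K$.

\begin{assump}\label{as:inf}
We have $a_0\ne0$ and $J\ge N^{s/(2s-1)+\varepsilon}$ for some $\varepsilon>0$. There is a matrix function $V=V(z,r)$ such that $N^{-1}\sum_i\|\hat V_i-V(z_i,r_i)\|^2=o_P(1)$. The eigenvalues of $V$ and of the $\hat V_i$ lie in $[1/M,M]$.
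\end{assump}

We now define the influence function. Let $\eta_0^\perp$ be the residual in the population regression of $\eta_0=b_0^\top z$ on $x$, and let $\sigma_0^2$ be its variance. Let $\tau_0$ be the $l$th coefficient of that regression divided by $\sigma_0$. The population gradient of $\cT$ is
\[
h(z)=\{(\E xx^\top)^{-1}x\}_l/\sigma_0-\tau_0\eta_0^\perp/\sigma_0^2 .
\]
Let $V^-$ be the inverse of the observed submatrix of $V$, padded with zeros. Let $g_0'\in\R^T$ have entries $g_{0t}'(\eta_0)$. Put
\begin{gather*}
Z=g_0'z^\top-\E(V^-\mid\eta_0)^{-1}\E(V^-g_0'z^\top\mid\eta_0),\qquad \Phi=\E(Z^\top V^-Z),\\
v^\dagger=\Phi^+\E\{h(z)z\},\qquad\psi=V^-Zv^\dagger,
\end{gather*}
where $\Phi^+$ is the Moore--Penrose inverse.

\begin{theorem}\label{thm:clt}
Under Assumptions~\ref{as:design}--\ref{as:inf},
\[
\sqrt N(\hat\tau-\tau)=\frac1{\sqrt N}\sum_{i=1}^N\psi_i^\top\epsilon_{i0}+o_P(1),\qquad
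\hat\sigma^2\to\sigma^2:=\E(\psi^\top\epsilon_0)^2\ \text{ in probability}.
\]
In particular, $\sqrt N(\hat\tau-\tau)/\hat\sigma$ converges in law to $N(0,1)$ whenever $\sigma>0$.
\end{theorem}

The function $\psi^\top\epsilon_0$ is the influence function of weighted semiparametric least squares in a single-index model with observed $\theta_i$ (Ichimura, 1993). When $V$ is the conditional covariance of the target series, $\Phi$ is the efficient information for that model (Chamberlain, 1992). The intervals are valid for any working covariance. The expansion holds jointly for finitely many covariates and targets, once these targets are removed from the reference set, and so it also yields Wald tests.

The condition on $J$ includes the regime $N\asymp J$ of Lee et al.\ (2024). The exponent $s/(2s-1)$ equals $2/3$ when $s=2$. As $s$ grows it decreases to $1/2$, the usual exponent for likelihood inference with a known link (Wang, 2022).

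\subsection{Determining the Number of Factors}

Let $Q(k)$ be the minimized criterion in Step 1 of Appendix~\ref{app:init}, run with $k$ factors. For a fixed $K_{\max}\ge K$, let $\hat K$ minimize $Q(k)+k/\sqrt m$ over $k\le K_{\max}$.

\begin{theorem}\label{thm:K}
Under Assumptions~\ref{as:design}--\ref{as:err}, $P(\hat K=K)\to1$.
\end{theorem}

Theorems~\ref{thm:rate}(a) and \ref{thm:clt} therefore remain true when $K$ is replaced by $\hat K$.

\section{Discussions}\label{sec:disc}

In a factor model with enough cross-loadings, the data determine the linear scale of the factors. The link functions and outcome distributions can then be left unspecified, and root-$N$ inference on covariate effects remains possible.

This robustness uses assumptions that the known-link theory does not need: a density for the factors, overlapping index ranges, and cross-loadings. We also require complete baseline data, and missingness that does not shift the conditional mean of the errors. Theorem~\ref{thm:id}(b) shows that the loading condition cannot be dropped. We make no such claim for the other conditions, or for the exponent in Assumption~\ref{as:inf}. The lower bound concerns the means; when $J$ is much larger than $N^{2s/(2s+1)}$, a faster rate for the factors may be possible.

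The results are asymptotic, with $K$ fixed and $s$ known, and we report no numerical study. The initial search establishes polynomial running time, but it is not meant for practical use. Any starting value with the property in Lemma~\ref{lem:init}, computed without the held-out outcomes, can replace it.

\appendix
\section{Initial Values}\label{app:init}

Let $\Theta(M')$ be a grid of mesh $1/m$ in the ball of radius $M'$ in $\R^K$. Let $\mathcal N(M')$ be a $1/m$-net of the pairs $(\tilde b,\tilde g)$ with $\|\tilde b\|\le M'$ and $\tilde g\in\cG_m(M')$, using the supremum norm for $\tilde g$. It can be taken to have at most $\exp(Cm\log m)$ elements.

\begin{enumerate}
\item Draw $m$ reference outcomes at random without replacement. Minimize $3/(Nm)$ times the residual sum of squares on their cells in $\Omega_1$, over $\tilde\theta_i\in\Theta(M_1)$ and $(\tilde b_j,\tilde g_j)\in\mathcal N(M_1)$. Call the fitted factors $\check\theta_i$.
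\item Holding $\check\theta$ fixed, fit each reference column on $\Omega_1$ by least squares over $\mathcal N(M_2)$. This gives $(b_j^0,g_j^0)$.
\item Holding these fixed, fit each row on $\Omega_2$ by least squares over $\Theta(M_2)$. This gives $\theta_i^0$.
\end{enumerate}

In Step 1 there are $\exp(Cm^2\log m)=N^{o(1)}$ choices for the outcome parameters. For each choice, the rows are optimized separately. Refitting rows and columns to obtain uniform accuracy is a standard device; see Chen and Li (2024) and Huang and Gu (2026).

\section{Proofs}

Constants $C$ and $c_0$ may change from line to line. They do not depend on $N$, $J$ or $h_0$. We write $\|\cdot\|_q$ for the $L^q$ norm under the law of $(z,r)$, and ``whp'' for ``with probability tending to one''. We use the standard fact that each $g\in\cG(M')$ has a spline approximant $\bar g\in\cG_L(CM')$, for large $L$, with $\|(\bar g-g)^{(k)}\|_\infty\le CL^{k-s}$ for $k\le s$ on the index interval (Schumaker, 2007, Chapter 6).

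\subsection{Proof of Theorem~\ref{thm:id}}

\begin{lemma}\label{lem:one}
Let $1<q\le2$ and $0\le j\le J$.

{\rm(a)} Let $\ell(z)$ be affine in $\zeta$ for each $\xi$, and let $f$ be measurable with $\ell-f(\eta_j)\in L^q$. Let $\alpha+\lambda t$ be the least squares line of $f$ on $|t|\le1/(2M)$. Then
\[
\|\ell-\alpha-\lambda\eta_j\|_q\le C\|\ell-f(\eta_j)\|_q .
\]

{\rm(b)} Suppose that $\|\tilde b\|$, $|\tilde g(0)|$ and $(\tilde g')^{\pm1}>0$ are bounded by constants. Then there are $\lambda>0$ and $\alpha$, with $\lambda^{\pm1},|\alpha|\le C$, such that
\[
\|\tilde b-\lambda b_j-\alpha\ee\|\le C\|\tilde g(\tilde b^\top z)-g_{j1}(\eta_j)\|_2 .
\]
\end{lemma}

\begin{proof}
(a) Fix $\xi$, and let $\zeta_\xi$ be the centre in Assumption~\ref{as:items}. The cylinder of points $\zeta_\xi+t\bar a_j+w$ with $w\perp\bar a_j$ and $|t|,\|w\|\le1/(2M)$ lies in $D$, and $\eta_j=t$ on it. Let $\Pi$ be the Lebesgue $L^2$ projection onto affine functions on this cylinder. It is bounded in $L^q$, and it maps $f(\eta_j)$ to $\alpha+\lambda\eta_j$ for every $\xi$. Hence $\ell-\alpha-\lambda\eta_j=\Pi\{\ell-f(\eta_j)\}$. On affine functions, the $L^q$ norms over the cylinder and over $D$ are uniformly equivalent. Integrating over $\xi$ gives the claim.

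(b) Apply (a) with $\ell=\tilde b^\top z$ and $f=\tilde g^{-1}\circ g_{j1}$. The slope $\lambda$ is a weighted average of $f'$, the intercept $\alpha$ is an average of $f$, and $\E zz^\top$ is nonsingular.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $1<q\le2$. Let $u(z)\in\R^K$ and $f_j(\eta_j)$ be in $L^q$, let $v_j$ be vectors, and put
\[
R_j=a_j^\top u(z)+v_j^\top z+f_j(\eta_j),\qquad R^q=\frac1J\sum_{j=1}^J\|R_j\|_q^q .
\]
Then $\|u-Gz\|_q\le C_qR$ for some matrix $G$.
\end{lemma}

\begin{proof}
\emph{An algebraic inequality.} Put $P_j=I-\bar a_j\bar a_j^\top$. We claim that every linear map $\mathcal Q$ from $\R^K$ to the symmetric $\bar K\times\bar K$ matrices satisfies
\begin{equation}\label{eq:alg}
\frac1J\sum_j\|P_j\mathcal Q(a_j)\|_F^2\ge c_0\|\mathcal Q\|^2 ,
\end{equation}
where $c_0$ depends only on $M$, $K$ and $\bar K$.

Suppose not. Taking weak limits gives a map $\mathcal Q\ne0$ and a probability measure on the unit sphere that satisfies Assumption~\ref{as:load}. Moreover, $\mathcal Q(a)=t(\bar a)\bar a\bar a^\top$ on its support for some scalars $t(\bar a)$, where $a$ denotes the last $K$ entries of $\bar a$. These vectors $a$ span $\R^K$, so the set $\mathcal A$ of support points with $t(\bar a)\ne0$ is nonempty.

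Choose a basis $\bar a^{(1)},\dots,\bar a^{(n)}\in\mathcal A$ of its span. If $\bar a=\sum_k\nu_k\bar a^{(k)}\in\mathcal A$, linearity gives
\[
t(\bar a)\bar a\bar a^\top=\sum_k\nu_k\,t(\bar a^{(k)})\,\bar a^{(k)}\bar a^{(k)\top}.
\]
The left side has rank one, so exactly one $\nu_k$ is nonzero. The range of $\mathcal Q$ is therefore spanned by the linearly independent matrices $\bar a^{(k)}\bar a^{(k)\top}$. The coefficient of the first of them in $\mathcal Q(a)$ has the form $v^\top a$ with $v\ne0$. On the support it vanishes unless $\bar a=\pm\bar a^{(1)}$. Thus Assumption~\ref{as:load} fails at $v/\|v\|$ and $w=\bar a^{(1)}$, a contradiction.

\emph{Fixed $\xi$.} Take distributional derivatives in $\zeta$ on $D$. The function $f_j(\eta_j)$ is constant along directions orthogonal to $\bar a_j$, so
\[
P_j\nabla^2(a_j^\top u)=P_j\nabla^2R_j .
\]
By \eqref{eq:alg} and the least squares formula, $\mathcal Q=J^{-1}\sum_j\Lambda_j\{P_j\mathcal Q(a_j)\}$ for linear maps $\Lambda_j$ of bounded norm. Applying this identity to $\mathcal Q(a)=\nabla^2(a^\top u)$ yields
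\[
\|\nabla^2u\|_{W^{-2,q}(D)}\le\frac CJ\sum_j\|R_j\|_{L^q(D)} .
\]
Ne\v cas' inequality (Ne\v cas, 1966; Amrouche and Girault, 1994) states that, on a bounded Lipschitz domain and for $1<q<\infty$ and integers $k$,
\[
\|F\|_{W^{k,q}}\le C(\|F\|_{W^{k-1,q}}+\|\nabla F\|_{W^{k-1,q}}).
\]
Using it with $k=0$ and $k=-1$ gives $\|u\|_{L^q}\le C(\|u\|_{W^{-1,q}}+\|\nabla^2u\|_{W^{-2,q}})$. The embedding of $L^q$ in $W^{-1,q}$ is compact, and the kernel of $\nabla^2$ consists of the affine functions. Hence
\[
\|u-\ell\|_{L^q(D)}\le C\|\nabla^2u\|_{W^{-2,q}(D)},
\]
where $\ell(\xi,\cdot)$ is the $L^2(D)$ projection of $u(\xi,\cdot)$ onto affine functions. Integrating over $\xi$ gives $\|u-\ell\|_q\le CR$.

\emph{Combining the values of $\xi$.} Apply Lemma~\ref{lem:one}(a) to $a_j^\top\ell+v_j^\top z$ and $-f_j$. This gives vectors $w_j$ with $\|a_j^\top\ell-w_j^\top z\|_q\le C(\|R_j\|_q+R)$. Since $\ell=\Sigma_A^{-1}J^{-1}\sum_ja_ja_j^\top\ell$, we may take $G=\Sigma_A^{-1}J^{-1}\sum_ja_jw_j^\top$.
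\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
(a) Put $f_j=\tilde g_j^{-1}\circ g_j$ and $e_j=\|\tilde b_j^\top\tilde z-f_j(\eta_j)\|_2$. Then $c_0\le f_j'\le C$ and $J^{-1}\sum_je_j^2\le C\delta^2$.

Fix a smooth probability density $\chi$ with compact support in $D$, and define
\[
\Lambda(F)=-\E_\xi\int F\,\nabla_\theta\chi\,d\zeta\in\R^K .
\]
Then $\|\Lambda(F)\|\le C\|F\|_2$, and $\Lambda$ annihilates functions of $x$. Integration by parts gives $\Lambda(f_j(\eta_j))=\lambda_ja_j$ with $c_0\le\lambda_j\le C$. Also $\Lambda(a^\top\phi)=Ga$ for a bounded matrix $G$. Therefore
\[
\|G\tilde a_j-\lambda_ja_j\|\le Ce_j .
\]
For any unit vector $v$, this and $\Sigma_A\succeq I/M$ give $c_0\le M'\|G^\top v\|+C\delta$. So $G$ has a bounded inverse when $\delta$ is small.

Put $u=G^{-\top}\phi$, which is bounded. Since $\tilde a_j^\top\phi=(G\tilde a_j)^\top u$,
\[
\big\|a_j^\top u+\tilde\beta_j^\top x/\lambda_j-f_j(\eta_j)/\lambda_j\big\|_2\le Ce_j .
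\]
Lemma~\ref{lem:lin} now gives $\|\phi-H_1x-H_2\theta\|_2\le C\delta$ for some $H_1$ and $H_2$. These matrices are bounded because $\phi$ is. Applying $\Lambda$ shows that $\|G-H_2^\top\|\le C\delta$, so $H_2^{-1}$ is bounded too.

(b) There are unit vectors $v$ and $w$ such that each $j$ has $a_j^\top v=0$ or $\bar a_j=\pm w$. Take $\phi=\theta+\frac12v\sin(w^\top\zeta)$ and $\tilde b_j=b_j$. Each new index equals $k_j(\eta_j)$ for a smooth function $k_j$ with $1/2\le k_j'\le3/2$ and bounded higher derivatives. Take $\tilde g_j=g_j\circ k_j^{-1}$.
\end{proof}

\subsection{Auxiliary Lemmas}

\begin{lemma}\label{lem:interp}
The support $I_j$ of $\eta_j$ is an interval containing $[-1/M,1/M]$. Suppose that $f$, $f'$ and $f''$ are bounded by a constant on $I_j$.

{\rm(a)} For each $\varepsilon>0$ there is $C_\varepsilon$, independent of $j$ and $f$, such that $\|f\|_{C^1(I_j)}\le\varepsilon+C_\varepsilon\|f(\eta_j)\|_2$.

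{\rm(b)} If all derivatives up to order $s$ are bounded by a constant, then $\|f'(\eta_j)\|_2\le C\|f(\eta_j)\|_2^{1-1/s}$.
\end{lemma}

\begin{proof}
The statement about $I_j$ follows from Assumption~\ref{as:items} and the connectedness of $D$.

(a) By compactness, all balls of radius $\varepsilon'$ centred in the support of $z$ have probability at least some $p_{\varepsilon'}>0$. Hence $\sup_{I_j}|f|\le C\varepsilon'+p_{\varepsilon'}^{-1/2}\|f(\eta_j)\|_2$. Taylor's formula gives $\sup_{I_j}|f'|\le C\sup_{I_j}|f|^{1/2}$, and (a) follows.

(b) For each $\xi$, apply the interpolation inequality $\|F\|_{H^1(D)}\le C\|F\|_{L^2(D)}^{1-1/s}\|F\|_{H^s(D)}^{1/s}$ (Adams and Fournier, 2003, Chapter 5) to $F(\zeta)=f(\eta_j)$. Then average over $\xi$ by Jensen's inequality.
\end{proof}

Say that a uniformly bounded class has \emph{entropy} $\cH\ge1$ if it has a $1/N$-net in the supremum norm with at most $e^{\cH}$ elements. Write $X\approx_\gamma Y$ if $X\le2Y+C\gamma$ and $Y\le2X+C\gamma$.

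\begin{lemma}\label{lem:conc}
Each of the following holds with probability at least $1-Ce^{-\cH}$, simultaneously over a class of entropy $\cH$.

{\rm(a)} For functions $F$ of $(z,r)$, we have $\|F\|_N\approx_\gamma\|F\|_2$, where $\gamma^2=\cH/N$.

{\rm(b)} Consider nonrandom vectors $U\in\R^n$. Let $\Omega$ contain each coordinate independently with probability $\pi\ge\cH/n$. Let $\epsilon_1,\dots,\epsilon_n$ be independent centred variables, independent of $\Omega$, with the tail bound of Assumption~\ref{as:err}. Put $|U|^2=n^{-1}\sum_kU_k^2$, $\langle U,U'\rangle_\Omega=(\pi n)^{-1}\sum_{k\in\Omega}U_kU_k'$ and $\gamma^2=\cH/(\pi n)+1/N$. Then
\[
|U|_\Omega\approx_\gamma|U|,\qquad|\langle\epsilon,U\rangle_\Omega|\le C\gamma(|U|+\gamma).
\]
Consequently, for members $U$ and $U'$ of the class and $\upsilon\ge0$,
\begin{equation}\label{eq:basic}
|\epsilon-U|_\Omega^2\le|\epsilon-U'|_\Omega^2+\upsilon^2\quad\Longrightarrow\quad|U|\le C(|U'|+\gamma+\upsilon).
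\end{equation}
\end{lemma}

\begin{proof}
Apply Bernstein's inequality at each net point, and take a union bound. Since the class is bounded, the variances are at most $C\|F\|_2^2/N$ in (a) and $C|U|^2/(\pi n)$ in (b). Passing from the net to the class costs $C/N$; in (b) this holds on the event $|\Omega|+\sum_\Omega|\epsilon_k|\le C\pi n$, which has the required probability. For \eqref{eq:basic}, expand the squares and use the two preceding bounds.
\end{proof}

Part (b) will always be applied conditionally on all $(z_i,r_i)$. The functions to which part (a) is applied usually depend on boundedly many outcome labels, splines and bounded coefficients. Since $J\le N^M$, such classes have entropy $CL\log N$, and then $\gamma\le C\rho$.

\begin{lemma}\label{lem:sample}
Let $\mathcal J$ be the set of all reference outcomes, or the random subset in Step 1. Let $\delta(\tilde\Xi)$ be the root mean square of $\mu(\tilde\Xi)_{ij}-\mu_{ij}$ over $i\le N$ and $j\in\mathcal J$. Fix $M'$. Then whp, for every $\tilde\Xi\in\mathcal P_L(M')$ with $\delta=\delta(\tilde\Xi)\le c_0$, there is an admissible $H$ with
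\[
\|H^{\pm1}\|\le C,\qquad\|\tilde z-Hz\|_N\le C(\delta+\rho).
\]
\end{lemma}

\begin{proof}
The average in Assumption~\ref{as:load} is a polynomial in $(v,w)$ whose coefficients are averages of bounded terms. So the assumption holds whp on the random subset, with $2M$ in place of $M$.

Put $f_j=\tilde g_j^{-1}\circ g_j$. Let $\mathcal J'$ be the set of $j\in\mathcal J$ with $\|\tilde b_j^\top\tilde z-f_j(\eta_j)\|_N\le C_1\delta$. By Markov's inequality, for a large constant $C_1$, it omits a fraction of at most $1/(4M)$. Assumption~\ref{as:load} therefore holds on $\mathcal J'$ with $4M$ in place of $M$.

Among the vectors $\tilde a_j$, $j\in\mathcal J'$, choose a basis $\tilde a_{j_1},\dots,\tilde a_{j_n}$ of their span that has maximal volume. This is a barycentric spanner (Awerbuch and Kleinberg, 2008): by Cramer's rule, $\tilde a_j=\sum_k\nu_{jk}\tilde a_{j_k}$ with $|\nu_{jk}|\le1$. Let $\tilde A$ have rows $\tilde a_{j_k}^\top$, and put
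\[
\phi_k(z)=f_{j_k}(\eta_{j_k})-\tilde\beta_{j_k}^\top x .
\]
Pad $\tilde A$, $\phi$ and $\nu_j$ with zeros if $n<K$. Then, for $j\in\mathcal J'$,
\[
\|\tilde A\tilde\theta-\phi\|_N\le C\delta,\qquad\|\tilde\beta_j^\top x+\nu_j^\top\phi-f_j(\eta_j)\|_N\le C\delta .
\]
The function in the second bound involves at most $K+1$ outcomes. By Lemma~\ref{lem:conc}(a), its $L^2$ norm is at most $C(\delta+\rho)$.

Apply Theorem~\ref{thm:id}(a) on $\mathcal J'$, with coefficients $(\tilde\beta_j,\nu_j)$ and links $\tilde g_j$. Then use Lemma~\ref{lem:conc}(a) again. This gives bounded $H_1$ and $H_2^{\pm1}$ with
\[
\|\tilde A\tilde\theta-H_1x-H_2\theta\|_N\le C(\delta+\rho).
\]
For a unit vector $v$, we have whp
\[
c_0\le\|v^\top(H_1x+H_2\theta)\|_N\le M'\|\tilde A^\top v\|+C(\delta+\rho).
\]
Thus $\tilde A$ has a bounded inverse when $\delta$ is small. Multiplying by $\tilde A^{-1}$ completes the proof.
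\end{proof}

\begin{lemma}\label{lem:init}
Whp there is a version $\Xi^*$ of the truth that satisfies \eqref{eq:linear}, is bounded by constants not depending on $M_3$, and obeys
\[
\max_i\|\theta_i^0-\theta_i^*\|+\max_j\|b_j^0-b_j^*\|+\max_{i,j}|(g_j^0-g_j^*)'(\eta_{ij}^*)|=o_P(1).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} The search class has entropy $CN\log m$, and it contains a fit within $C/m$ of the true means. By \eqref{eq:basic}, the selected fit has $\delta^2\le C\log m/m$ whp. Lemma~\ref{lem:sample} gives a bounded admissible $H$ with $\|\check z-Hz\|_N=o_P(1)$.

\emph{Step 2.} Whp $\max_j\|y_{\cdot j}\|_N\le C$. Replacing $\check z$ by $Hz$ therefore changes the normalized column criteria by $o_P(1)$, uniformly in $j$ and in the candidate. The net contains a pair within $C/m$ of $(H^{-\top}b_j,g_j)$. Apply \eqref{eq:basic} and Lemma~\ref{lem:conc}(a), uniformly over bounded $H$ and with a union bound over $j$. We obtain
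\[
\max_j\|g_j^0(b_j^{0\top}Hz)-g_j(\eta_j)\|_2=o_P(1).
\]
Lemma~\ref{lem:one}(b) gives a bounded version $\Xi^\circ$, with matrix $H$, for which $\max_j\|b_j^0-b_j^\circ\|=o_P(1)$. By Lemma~\ref{lem:interp}(a), $g_j^0-g_j^\circ$ and its derivative tend to zero on the support of $\eta_j^\circ$, uniformly in $j$.

\emph{Step 3.} Condition also on the folds and on the data in $\Omega_1$. By Bernstein's inequality, the cross term between the errors and the fitted means in each normalized row criterion is $O_P(\sqrt{\log N/J})$, uniformly over rows and grid points. At the grid point nearest to $\theta_i^\circ$, all fitted means are within $o_P(1)$ of the truth. The lower bound on $(g_j^0)'$ then gives
\[
\max_i\frac1J\sum_{j:(i,j)\in\Omega_2}\{a_j^{0\top}(\theta_i^0-\theta_i^\circ)\}^2=o_P(1).
\]
By Hoeffding's inequality, whp $J^{-1}\sum_{j:(i,j)\in\Omega_2}a_ja_j^\top\succeq I/(4M)$ for all $i$. Also $a_j^0=\lambda_jH_2^{-\top}a_j+o_P(1)$ uniformly, with $\lambda_j\ge c_0$. Hence $\max_i\|\theta_i^0-\theta_i^\circ\|=o_P(1)$.

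\emph{The linear constraints.} Put $\theta_i^*=\theta_i^\circ+Gz_i^\circ$, where
\[
G=\Big\{\sum_i(\theta_i^0-\theta_i^\circ)z_i^{0\top}\Big\}\Big\{\sum_iz_i^\circ z_i^{0\top}\Big\}^{-1}=o_P(1),
\]
and transform the $b_j^\circ$ accordingly. Next, rescale and shift each index so that $b_j^*-b_j^0$ is orthogonal to $\ee$ and $b_j^0$. The matrix of these two linear equations is close to the Gram matrix of $\ee$ and $b_j^0$, which has a bounded inverse because $\|\bar a_j\|=1$. The scales and shifts are therefore $1+o_P(1)$ and $o_P(1)$, uniformly in $j$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:rate} and \ref{thm:K}}

For bounded parameters $\tilde\Xi$ and $\tilde\Xi+\dd$ whose links have bounded first and second derivatives, Taylor's formula gives
\begin{equation}\label{eq:rem}
\big|\{\mu(\tilde\Xi+\dd)-\mu(\tilde\Xi)-\cL_{\tilde\Xi}\dd\}_{ic}\big|
\le C\big(|f_c'(\tilde\eta_{ic})|+\|u_i\|+\|v_c\|\big)\big(\|u_i\|+\|v_c\|\big).
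\end{equation}
If both parameters lie in $\mathcal C$, the first bracket is at most $Ch_0$ by \eqref{eq:local}. Together with rigidity, this will play the role of the tangential cone condition of Hanke, Neubauer and Scherzer (1995).

\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
Let $\bar\Xi$ be $\Xi^*$ with its links replaced by their spline approximants. By Lemma~\ref{lem:init}, whp $\bar\Xi\in\mathcal C$ and $\delta(\bar\Xi)\le CL^{-s}\le C\rho$. Put
\[
\Delta(\tilde\Xi)=\|\tilde\theta-\theta^*\|_N+\|\tilde b-b^*\|_J .
\]

\emph{Rigidity on $\mathcal C$.} We show that whp
\begin{equation}\label{eq:rigid}
\Delta(\tilde\Xi)\le C\{\delta(\tilde\Xi)+\rho\}\qquad\text{for all }\tilde\Xi\in\mathcal C .
\end{equation}
This is trivial if $\delta=\delta(\tilde\Xi)>c_0$. Otherwise Lemma~\ref{lem:sample} gives $\tilde\theta_i-\theta_i^*=Gz_i^*+R_i$ with $\|R\|_N\le C(\delta+\rho)$. Both parameters satisfy \eqref{eq:linear}, so $\sum_i(Gz_i^*+R_i)z_i^{0\top}=0$. The matrix $N^{-1}\sum_iz_i^*z_i^{0\top}$ has a bounded inverse. Hence $\|G\|\le C(\delta+\rho)$, which bounds $\|\tilde\theta-\theta^*\|_N$.

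Let $\delta_j$ be the root mean squared error of column $j$. Replacing $\tilde z$ by $z^*$ and using Lemma~\ref{lem:conc}(a) gives
\[
\|\tilde g_j(\tilde b_j^\top z^*)-g_j(\eta_j)\|_2\le C(\delta_j+\delta+\rho).
\]
By Lemma~\ref{lem:one}(b), $\tilde b_j-b_j^*$ is within $C(\delta_j+\delta+\rho)$ of the span of $\ee$ and $b_j^*$. It is also orthogonal to $\ee$ and $b_j^0$, and the matrix $(\ee,b_j^0)^\top(\ee,b_j^*)$ has a bounded inverse. Thus $\|\tilde b_j-b_j^*\|\le C(\delta_j+\delta+\rho)$. Averaging over $j$ proves \eqref{eq:rigid}.

\emph{Contraction.} Put $U_k(\tilde\Xi)=\mu(\Xi^k)+\cL_{\Xi^k}(\tilde\Xi-\Xi^k)-\mu$. As $\Xi^k$ and $\tilde\Xi$ range over $\mathcal P_L(M_3)$, these arrays form a class of entropy $C(N+JL)\log N$, for which $\gamma\le C\rho$. So \eqref{eq:basic} and \eqref{eq:GN} give, whp for all $k$,
\[
\|U_k(\Xi^{k+1})\|_{NJ}\le C\{\|U_k(\bar\Xi)\|_{NJ}+\rho\}.
\]
Apply \eqref{eq:rem} to both sides and then use \eqref{eq:rigid}. This yields
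\[
\delta(\Xi^{k+1})\le Ch_0\{\delta(\Xi^k)+\delta(\Xi^{k+1})\}+C\rho .
\]
If $Ch_0\le1/5$, then $\delta(\Xi^{k+1})\le\delta(\Xi^k)/4+C\rho$. After $\lceil\log N\rceil$ steps, $\delta\le C\rho$. The first assertion follows from \eqref{eq:rigid}.

\emph{The target.} Condition also on the reference data and the folds, so that $\hat z$ is fixed. Let $H$ be the matrix of $\Xi^*$. The search class contains approximants to $H^{-\top}b_0$ and the $g_{0t}$ whose fitted means have root mean squared error at most $C\rho$. For each $t$, apply Lemma~\ref{lem:conc}(b) to the vectors $r_{it}\{\tilde g(\tilde b^\top\hat z_i)-\mu_{i0t}\}$, with $\pi=1/\log N$ and $\cH=CL\log N$. Summing over $t$ and arguing as in \eqref{eq:basic} gives
\[
\sum_t\|r_t(\hat\mu_{0t}-\mu_{0t})\|_N^2\le C\rho^2\log N .
\]
Now replace $\hat z$ by $Hz$, and use Lemma~\ref{lem:conc}(a) and $P(r_t=1\mid z)\ge1/M$. We get $\|\hat g_{0t}(\hat b_0^\top Hz)-g_{0t}(\eta_0)\|_2\le C\bar\rho$ for every $t$. Lemma~\ref{lem:conc}(a) transfers this bound to all $N$ individuals. Lemma~\ref{lem:one}(b) gives the bound on $\hat b_0$, for a suitable scale and shift of the target index.
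\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
We use Assouad's argument (Tsybakov, 2009, Chapter 2). Suppose that, after side information is revealed, the unknowns are $n$ independent fair signs, each governing its own set of cells. Suppose also that flipping a sign moves the observed means by a vector of length at most $C$, and moves the baseline reference means by a vector of length at least $c_0$.

Any rule then misclassifies each sign with probability bounded away from zero. Rounding $\tilde\mu$ to the nearest hypothesis shows that its total squared error is at least a constant times the number of misclassified signs. That number is at most $n$ and has mean of order $n$. The total squared error is therefore of order at least $n$ with probability bounded away from zero. We give two constructions.

First, take identity links. The conditional law of $\zeta$ dominates a fixed multiple of the law of a uniform point in a small ball, shifted by $\pm J^{-1/2}$ in its last coordinate. Whp, a positive fraction of the individuals can be regarded as generated in this way. Reveal everything except their signs. Since $1/M\le J^{-1}\sum_ja_{jK}^2\le1$, the requirements hold with $n\asymp N$. This gives the term $1/J$.

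Second, reveal the $z_i$, put $L_0=N^{1/(2s+1)}$, and take
\[
g_j(t)=t+c_0L_0^{-s}\sum_k\pm\varphi(L_0t-k).
\]
Here $\varphi$ is a smooth bump supported in $(0,1)$, and the sum runs over the bumps supported in $|t|\le1/(2M)$. The density of $\eta_j$ is bounded above and below on that interval. Whp every flip therefore has squared length of order $NL_0^{-2s-1}=1$. Now $n\asymp JL_0$, which gives the term $N^{-2s/(2s+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $Q_0$ be the Step 1 criterion at the true means. For $k\ge K$, the search class contains a fit within $C/m$ of the truth, so Lemma~\ref{lem:conc}(b) gives $|Q(k)-Q_0|\le C\log m/m$ whp.

For $k<K$, pad the factors with zeros. If $\delta$ were small, the conclusion of Lemma~\ref{lem:sample} would fail in the last coordinate. So $\delta$ is bounded away from zero over the search class, and Lemma~\ref{lem:conc}(b) gives $Q(k)-Q_0\ge c_0$ whp. The result follows because $\log m/m=o(m^{-1/2})$ and $m\to\infty$.
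\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

Apply to the pilot the inverse of the reparametrization in Theorem~\ref{thm:rate}(a). A direction $\dd$ becomes
\[
\big(H_2^{-1}u_i,\ \lambda_c^{-1}H^\top v_c,\ f_c(\lambda_c\,\cdot+\alpha_c)\big).
\]
This leaves $\hat\mu$, $\cT(\hat\eta_0)$, $\hat\cL\dd$ and $\dot\tau(\dd)$ unchanged, and it changes the bounds defining $\cS$ by at most constant factors. Such factors play no role below. We may therefore assume that the version in Theorem~\ref{thm:rate}(a) is the true parameter $\Xi$ itself.

Put $\varrho=\bar\rho^{2-1/s}$. Assumption~\ref{as:inf} and $s\ge2$ imply that $\varrho\le N^{-1/2-\varepsilon'}$ for some $\varepsilon'>0$ and all large $N$.

\paragraph{Step 1: The pilot error.}
Let $\dd^*=\Xi-\hat\Xi=(u^*,v^*,f^*)$. By Theorem~\ref{thm:rate}(a), whp the quantities $\|u^*\|_N$, $\|v^*\|_J$, $\|\hat\eta-\eta\|_{NJ}$, $\|f^*(\eta)\|_{NJ}$ and $\|f^*(\hat\eta)\|_{NJ}$ are at most $C\bar\rho$.

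In each column, pass to the $L^2$ norm by Lemma~\ref{lem:conc}(a), apply Lemma~\ref{lem:interp}(b), and return to the sample. Jensen's inequality over the columns gives $\|(f^*)'(\eta)\|_{NJ}\le C\bar\rho^{1-1/s}$. The same bound holds at $\hat\eta$, since second derivatives are bounded. Thus $\dd^*\in C\cS$ whp.

By \eqref{eq:rem} and the Cauchy--Schwarz inequality, every array $W$ satisfies
\begin{equation}\label{eq:second}
|\langle W,\mu-\hat\mu-\hat\cL\dd^*\rangle|+\sup_{\dd\in\cS}|\langle W,(\hat\cL-\cL_\Xi)\dd\rangle|\le C\varrho\|W\|_\infty .
\end{equation}
For the second term we used $\|\hat g'(\hat\eta)-g'(\eta)\|_{NJ}\le C\bar\rho^{1-1/s}$ and
\[
|f_c(\hat\eta_{ic})-f_c(\eta_{ic})|\le|f_c'(\hat\eta_{ic})|\,|\hat\eta_{ic}-\eta_{ic}|+C|\hat\eta_{ic}-\eta_{ic}|^2 .
\]
The map $\cT$ is a smooth function of the second sample moments of $(x,\eta)$ near their limits, because $\sigma_0>0$. Hence
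\begin{equation}\label{eq:T}
\begin{gathered}
\tau-\cT(\hat\eta_0)=\dot\tau(\dd^*)+O_P(\bar\rho^2),\\
\sup_{\dd\in\cS}\Big|\dot\tau(\dd)-\frac1N\sum_ih(z_i)(a_0^\top u_i+v_0^\top z_i)\Big|=O_P(\bar\rho^2).
\end{gathered}
\end{equation}

\paragraph{Step 2: Oracle weights.}
Since $\E(V^-\mid\eta_0)\succeq I/M^2$, both $Z$ and $\psi$ are bounded. We have $Z\ee=Zb_0=0$. Conversely, if $\Phi v=0$, then the first entry of $Zv$ vanishes almost surely, because $r_1=1$. In that case $v^\top z$ is a function of $\eta_0$. By Lemma~\ref{lem:one}(a), the kernel of $\Phi$ is therefore exactly the span of $\ee$ and $b_0$.

Direct calculation gives $\E h=\E(h\eta_0)=0$, so $\Phi v^\dagger=\E(hz)$. It follows that
\begin{equation}\label{eq:psi}
\E(\psi\mid\eta_0)=0,\qquad\E(z\,g_0'^\top\psi)=\E(hz),\qquad\sigma_V^2:=\E(\psi^\top V\psi)=\E(hz)^\top v^\dagger .
\end{equation}

Put $W_{i0}^*=\psi_i1\{i\notin\mathcal I\}/(1-1/\log N)$. Dropping the subscript $i$, define
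\[
w=\{h(z)-W_0^{*\top}g_0'\}a_0,\qquad\bar w=\E(w\mid z).
\]
Then $w$ is bounded, and $\E(\bar wz^\top)=0$ by \eqref{eq:psi}.

Fix $q\in(1,2]$, with conjugate exponent $q'$. The families $(R_j)_{j\le J}$ in Lemma~\ref{lem:lin} form a subspace of $L^q$ for the product of the uniform law of $j$ and the law of $z$. That lemma gives
\[
|\E(\bar w^\top u)|=|\E\{\bar w^\top(u-Gz)\}|\le C_qR .
\]
So $(R_j)\mapsto\E(\bar w^\top u)$ is a well-defined bounded linear functional on this subspace. By the Hahn--Banach theorem, it equals $J^{-1}\sum_j\E(\bar U_jR_j)$ for functions $\bar U_j(z)$ with $J^{-1}\sum_j\E|\bar U_j|^{q'}\le C_q$.

Put $U_j=\bar U_j+a_j^\top\Sigma_A^{-1}(w-\bar w)$. Varying $u$, $v_j$ and $f_j$ separately shows that
\begin{equation}\label{eq:dual}
\frac1J\sum_jU_ja_j=w,\qquad\E(U_jz)=0,\qquad\E(U_j\mid\eta_j)=0 .
\end{equation}
Let $U_{ij}$ be the value of $U_j$ for individual $i$, and define
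\[
W_{ij}^*=3\cdot1\{(i,j)\in\Omega_3\}\,U_{ij}/g_j'(\eta_{ij}).
\]
The array $W^*$ is feasible, and $\E\|W^*\|_\infty^{q'}\le C_qNJ$. Since $J\le N^M$, we can choose $q$ so close to $1$ that $\varrho\|W^*\|_\infty=o_P(N^{-1/2})$.

\paragraph{Step 3: The oracle weights have negligible bias.}
We show that $B(W^*)=o_P(N^{-1/2})$. By \eqref{eq:second} and \eqref{eq:T}, it suffices to bound, uniformly over $\cS$,
\[
\langle W^*,\cL_\Xi\dd\rangle-\frac1N\sum_ih(z_i)(a_0^\top u_i+v_0^\top z_i).
\]
We treat the terms in $u$, $v$ and $f$ separately.

By \eqref{eq:dual}, the terms in $u$ equal $N^{-1}\sum_iA_i^\top u_i$, where
\[
A_i=\frac1J\sum_j\big(3\cdot1\{(i,j)\in\Omega_3\}-1\big)U_{ij}a_j .
\]
Since $\E\|A_i\|^2\le C/J$, they are $O_P(\bar\rho J^{-1/2})=o_P(N^{-1/2})$.

The terms in $v$ are
\[
\frac1J\sum_jv_j^\top\frac1N\sum_iW_{ij}^*g_j'(\eta_{ij})z_i+v_0^\top\frac1N\sum_i\{W_{i0}^{*\top}g_0'(\eta_{i0})-h(z_i)\}z_i .
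\]
By \eqref{eq:psi} and \eqref{eq:dual}, each average over $i$ has independent centred summands. The Cauchy--Schwarz inequality bounds these terms by $O_P(\bar\rho N^{-1/2})$.

For the terms in $f$, write $f_c(\eta)=f_c(0)+\int_{I_c}f_c'(t)k_t(\eta)\,dt$, where $k_t(\eta)=1\{0<t<\eta\}-1\{\eta<t<0\}$. Then
\[
\Big|\frac1N\sum_iW_{ic}^*f_c(\eta_{ic})\Big|\le\|f_c\|_{C^1(I_c)}X_c,\qquad
X_c=\Big|\frac1N\sum_iW_{ic}^*\Big|+\int_{I_c}\Big|\frac1N\sum_iW_{ic}^*k_t(\eta_{ic})\Big|\,dt .
\]
Since $\E(W_{ic}^*\mid\eta_{ic})=0$, we have $\sum_c\omega_c\E X_c^2\le C/N$.

On $\cS$ we have $\|f(\eta)\|_{NJ}\le C\bar\rho$. Univariate functions with two bounded derivatives have entropy $C\sqrt N$. Lemma~\ref{lem:conc}(a) therefore gives $\sup_{\cS}\sum_c\omega_c\|f_c(\eta_c)\|_2^2=o_P(1)$. Lemma~\ref{lem:interp}(a) then gives
\[
\sup_{\cS}\sum_c\omega_c\|f_c\|_{C^1(I_c)}^2=o_P(1).
\]
By the Cauchy--Schwarz inequality, the terms in $f$ are $o_P(N^{-1/2})$.

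\paragraph{Step 4: The computed weights.}
By Step 3, the objective \eqref{eq:weights} equals $\sigma_V^2+o_P(1)$ at $W^*$. It is thus at most $\sigma_V^2+o_P(1)$ at $\hat W$. In particular, $\|\hat W_0\|_N=O_P(1)$ and $B(\hat W)=O_P(N^{-1/2})$.

We can write $Zv^\dagger=g_0'z^\top v^\dagger+f^\dagger(\eta_0)$ for a bounded $\R^T$-valued function $f^\dagger$. Given $\varepsilon>0$, choose a smooth $f^\varepsilon$ with bounded derivatives such that $\|f^\varepsilon(\eta_0)-f^\dagger(\eta_0)\|_2\le\varepsilon$. Let $\dd^\varepsilon$ have target components $(v^\dagger,f^\varepsilon)$ and all other components zero. Then $\bar\rho\,\dd^\varepsilon\in C_\varepsilon\cS$. Because $\sqrt N\bar\rho\to\infty$,
\[
|\langle\hat W,\hat\cL\dd^\varepsilon\rangle-\dot\tau(\dd^\varepsilon)|\le C_\varepsilon B(\hat W)/\bar\rho=o_P(1).
\]
By \eqref{eq:T} and \eqref{eq:psi}, $\dot\tau(\dd^\varepsilon)\to\sigma_V^2$ in probability. On the observed coordinates, $V\psi=Zv^\dagger$. Therefore
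\[
\Big|\langle\hat W,\hat\cL\dd^\varepsilon\rangle-\frac1N\sum_i\hat W_{i0}^\top\hat V_i\psi_i\Big|\le\|\hat W_0\|_N\{\varepsilon+o_P(1)\}.
\]
Since $\varepsilon$ is arbitrary, $N^{-1}\sum_i\hat W_{i0}^\top\hat V_i\psi_i\to\sigma_V^2$ in probability. Expanding the square now gives
\begin{equation}\label{eq:What}
\frac1N\sum_i(\hat W_{i0}-\psi_i)^\top\hat V_i(\hat W_{i0}-\psi_i)+NB(\hat W)^2\le\sigma_V^2-2\sigma_V^2+\sigma_V^2+o_P(1)=o_P(1).
\end{equation}

\paragraph{Step 5: Conclusion.}
By \eqref{eq:second}, \eqref{eq:T}, \eqref{eq:What} and $\dd^*\in C\cS$,
\[
\hat\tau-\tau=\langle\hat W,\epsilon\rangle+O_P\{B(\hat W)+\bar\rho^2\}=\langle\hat W,\epsilon\rangle+o_P(N^{-1/2}).
\]
Condition on all $(z_i,r_i)$, on the random splits, and on the outcomes used to compute $\hat W$. The reference errors in $\Omega_3$ and the target error vectors with $i\notin\mathcal I$ are then independent and centred.

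The reference part of $\langle\hat W,\epsilon\rangle$ has conditional variance at most $C\|\hat W\|_\infty^2/(NJ)$. By \eqref{eq:What}, $\|\hat W\|_\infty^2=o_P(N^{-1}\varrho^{-2})$. Also $NJ\varrho^2\ge NJ\bar\rho^4\ge1$. This part is therefore $o_P(N^{-1/2})$.

By \eqref{eq:What} again, the target part equals $N^{-1}\sum_{i\notin\mathcal I}\psi_i^\top\epsilon_{i0}+o_P(N^{-1/2})$. The omitted sum over $\mathcal I$ is $O_P\{(N\log N)^{-1/2}\}$. This proves the expansion, and the central limit theorem applies to its leading term.

Finally, consider $\hat\sigma^2$. Replacing $\hat\mu_{i0}$ by $\mu_{i0}$ changes $\hat\sigma$ by at most $C\|\hat W\|_\infty\bar\rho=o_P(1)$. Replacing $\hat W_{i0}$ by $\psi_i1\{i\notin\mathcal I\}$ changes it by $o_P(1)$, by \eqref{eq:What} and the conditional Markov inequality. The law of large numbers then gives $\hat\sigma^2\to\sigma^2$. \qed

\section*{References}
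\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Adams, R. A. and Fournier, J. J. F. (2003). \emph{Sobolev Spaces}, 2nd ed. Academic Press.
\item Amrouche, C. and Girault, V. (1994). Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension. \emph{Czechoslovak Mathematical Journal}, 44, 109--140.
\item Awerbuch, B. and Kleinberg, R. (2008). Online linear optimization and adaptive routing. \emph{Journal of Computer and System Sciences}, 74, 97--114.
\item Chamberlain, G. (1992). Efficiency bounds for semiparametric regression. \emph{Econometrica}, 60, 567--596.
\item Chen, Y. and Li, X. (2024). A note on entrywise consistency for mixed-data matrix completion. \emph{Journal of Machine Learning Research}, 25.
\item Chen, Y., Li, X. and Zhang, S. (2020). Structured latent factor analysis for large-scale data: Identifiability, estimability, and their implications. \emph{Journal of the American Statistical Association}, 115, 1756--1770.
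\item Cui, C. and Xu, G. (2026a). Marginal maximum likelihood estimation and asymptotic theory for latent variable models in high dimensions. arXiv:2609.16653.
\item Cui, C. and Xu, G. (2026b). Identifiability of latent variable models with flexible latent distributions. arXiv:2611.23052.
\item Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Annals of Statistics}, 22, 238--270.
\item Douglas, J. (1997). Joint consistency of nonparametric item characteristic curve and ability estimation. \emph{Psychometrika}, 62, 7--28.
\item Douglas, J. (2001). Asymptotic identifiability of nonparametric item response models. \emph{Psychometrika}, 66, 531--540.
\item Feng, Y. (2023). Optimal estimation of large-dimensional nonlinear factor models. arXiv:2311.07243.
\item Ganti, R., Balzano, L. and Willett, R. (2015). Matrix completion under monotonic single index models. \emph{Advances in Neural Information Processing Systems}, 28.
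\item Hanke, M., Neubauer, A. and Scherzer, O. (1995). A convergence analysis of the Landweber iteration for nonlinear ill-posed problems. \emph{Numerische Mathematik}, 72, 21--37.
\item He, Y. (2024). Extended asymptotic identifiability of nonparametric item response models. \emph{Psychometrika}, 89. arXiv:2310.20165.
\item Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. \emph{Annals of Statistics}, 49, 3206--3227.
\item Huang, C. and Gu, Y. (2026). From good starts to optimal inference: Generalized latent factor models with missingness and implicit regularization. arXiv:2609.11740.
\item Ichimura, H. (1993). Semiparametric least squares (SLS) and weighted SLS estimation of single-index models. \emph{Journal of Econometrics}, 58, 71--120.
\item Kruskal, J. B. and Shepard, R. N. (1974). A nonmetric variety of linear factor analysis. \emph{Psychometrika}, 39, 123--157.
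\item Lee, S. M., Chen, Y. and Sit, T. (2024). A latent variable approach to learning high-dimensional multivariate longitudinal data. arXiv:2405.15053.
\item Liang, K.-Y. and Zeger, S. L. (1986). Longitudinal data analysis using generalized linear models. \emph{Biometrika}, 73, 13--22.
\item Luce, R. D. and Tukey, J. W. (1964). Simultaneous conjoint measurement: A new type of fundamental measurement. \emph{Journal of Mathematical Psychology}, 1, 1--27.
\item Lyu, Q. and Fu, X. (2022). Provable subspace identification under post-nonlinear mixtures. arXiv:2210.07532.
\item Ne\v cas, J. (1966). Sur les normes \'equivalentes dans $W_p^{(k)}(\Omega)$ et sur la coercivit\'e des formes formellement positives. In \emph{\'Equations aux D\'eriv\'ees Partielles}. Presses de l'Universit\'e de Montr\'eal.
\item Ouyang, J., Cui, C., Tan, K. M. and Xu, G. (2024). Statistical inference for covariate-adjusted and interpretable generalized latent factor model with application to testing fairness. arXiv:2404.16745.
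\item Ouyang, J., Cui, C., Chen, Y., Tan, K. M. and Xu, G. (2026). Inference on generalized latent variable models with high-dimensional responses and covariates. arXiv:2604.27305.
\item Schumaker, L. L. (2007). \emph{Spline Functions: Basic Theory}, 3rd ed. Cambridge University Press.
\item Smith, K. T. (1970). Formulas to represent functions by their derivatives. \emph{Mathematische Annalen}, 188, 53--77.
\item Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item Wang, F. (2022). Maximum likelihood estimation and inference for high dimensional generalized factor models with application to factor-augmented regressions. \emph{Journal of Econometrics}, 229, 180--200.
\item Xu, J. (2018). Rates of convergence of spectral methods for graphon estimation. \emph{Proceedings of the 35th International Conference on Machine Learning}.
\item Yang, B., Fu, X., Sidiropoulos, N. D. and Huang, K. (2020). Learning nonlinear mixtures: Identifiability and algorithm. \emph{IEEE Transactions on Signal Processing}, 68, 2857--2869.
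\end{list}

\end{document}
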